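\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{theorem}

\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
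\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Uniform bounds for torsion]{Uniform bounds for torsion in tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Celikbas, Iyengar, Piepmeyer, and Wiegand proved that the $(r+1)$st tensor power of a non-free module of rank $r$ over a local ring has torsion. We obtain exponents that depend only on the ring. Over a Cohen--Macaulay local ring of dimension $d$ and multiplicity $e$, the exponent $d+e-1$ proposed by Vasconcelos works for every non-free module $M$ having a rank, once $d-1$ of the factors are enlarged from $M$ to $M\oplus\Omega M$. For the powers of $M$ itself we obtain uniform bounds for $d$th syzygies when the singular locus has dimension at most two, and for reflexive modules over three-dimensional normal isolated singularities.
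\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} and Lichtenbaum \cite{Li} showed that a single tensor power detects freeness over a regular local ring of dimension $d\ge1$: if $M^{\otimes d}$ is torsion-free, then $M$ is free. For an arbitrary local ring $R$, Celikbas, Iyengar, Piepmeyer, and Wiegand \cite[Theorem~2.10]{CIPW} proved that if $M$ is non-free of rank $r$, then $M^{\otimes n}\otimes N$ has torsion for all $n\ge r+1$ and all $N\ne0$. Their exponent grows with the module, and they asked \cite[Question~2.12]{CIPW} whether, over a domain, there is one that depends only on $R$. Vasconcelos \cite[\S8]{Va} had raised the same question. He suggested the value $d+e-1$ for a Cohen--Macaulay domain of dimension $d$ and multiplicity $e$. Positive results are known under homological hypotheses on $M$, such as Tor-rigidity; see \cite[\S5]{ACS}, and also \cite[\S4]{As}.

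The main result, Theorem~\ref{thm:main}, contains \cite[Theorem~2.10]{CIPW} as the first in a sequence of bounds. Each later bound lets one more factor be the first syzygy $\Omega M$, and in return counts generators modulo one more element of $R$. After $d-1$ steps the dependence on $M$ disappears. Thus, for $R$ Cohen--Macaulay, $M$ non-free with a rank, and $N\neq0$, the module
\[
M^{\otimes e}\otimes(M\oplus\Omega M)^{\otimes(d-1)}\otimes N
\]
has torsion. Over other local rings the same is true with the colength of a parameter ideal in place of $e$ (Corollary~\ref{cor:mult}). If every factor is enlarged, then $\edim R$ factors suffice, even when they come from different modules (Corollary~\ref{cor:edim}). Examples show that the numbers $e$ and $\edim R$ cannot be lowered in general. Section~\ref{sec:powers} also has a bound for $M^{\otimes n}$ itself, in terms of the ideal of entries of a minimal presentation. It settles both questions when $d\le2$.

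In Section~\ref{sec:syzygies} we remove the factors $\Omega M$ in higher dimensions, for modules that are themselves high syzygies. Let $R$ be an excellent local domain whose singular locus has dimension at most two. There is an integer $b$ such that, for $n\ge b$, the module $M^{\otimes n}$ has torsion for each non-free $d$th syzygy $M$, and $(M\oplus R)^{\otimes n}$ has torsion for each non-free $(d-1)$st syzygy $M$. This applies to all reflexive modules over all three-dimensional excellent local domains. Over a three-dimensional normal isolated singularity the summand $R$ can be omitted (Theorem~\ref{thm:dim3}). We do not settle the original questions for arbitrary modules when $d\ge3$; what remains is described at the end of the paper.

In what follows $(R,\fm,k)$ is a commutative Noetherian local ring, and unadorned tensor products and Tor modules are over $R$. Modules are finitely generated unless we say otherwise, and ``has torsion'' means ``is not torsion-free''.

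\section{Tensor powers and first syzygies}
\label{sec:powers}

The torsion elements in this section are products of Koszul cycles. We show that they are nonzero by passing to syzygies, one factor at a time.

\begin{notation}
\label{not:det}
We write $\nu(M)$ for the minimal number of generators of $M$. Fix an exact sequence
\[
0\lra\Omega M\lra F\lra M\lra0
\]
with $F$ free of rank $\nu(M)$, and fix a basis of $F$. For a submodule $L\subseteq\Omega M$, let $c(L)\subseteq\fm$ be the ideal generated by the coordinates of the elements of $L$. Put $I(M)=c(\Omega M)$; this ideal is zero only if $M$ is free. Each coordinate function $\lambda\colon F\to R$ induces a surjection $\ov\lambda\colon M\to R/I(M)$.

Given modules $M_1,\dots,M_n$ and elements $m_{ij}\in M_j$ for $1\le i,j\le n$, set
\[
\det(m_{ij})=\sum_{\sigma\in S_n}\mathrm{sign}(\sigma)\,m_{\sigma(1)1}\otimes\dots\otimes m_{\sigma(n)n}\in M_1\otimes\dots\otimes M_n\,.
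\]
Suppose each $M_j$ is $M$, and $m_{ij}$ is the image of $v_{ij}\in F$. For coordinate functions $\lambda_1,\dots,\lambda_n$ we then have
\begin{equation}
\label{eq:det}
(\ov\lambda_1\otimes\dots\otimes\ov\lambda_n)\bigl(\det(m_{ij})\bigr)=\det\bigl(\lambda_j(v_{ij})\bigr)\quad\text{in }R/I(M)\,.
\end{equation}
\end{notation}

\begin{chunk}
\label{koszul}
\textbf{Koszul cycles.}
Let $E$ be the Koszul complex on $\ul y=y_1,\dots,y_n$, with basis $e_1,\dots,e_n$ in degree one and $\partial e_i=y_i$. For modules $X$ and $Y$, exterior multiplication gives a product
\[
(E\otimes X)\times(E\otimes Y)\lra E\otimes X\otimes Y
\]
that obeys the Leibniz rule. For $z_j=\sum_ie_i\otimes m_{ij}$ one has
\[
z_1\cdots z_n=(e_1\wedge\dots\wedge e_n)\otimes\det(m_{ij})\,.
\]
If $\sum_iy_im_{ij}=0$ for each $j$, then each $z_j$ is a cycle, and so is the product. A cycle of degree $n$ is annihilated by $\ul y$, so
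\begin{equation}
\label{eq:kill}
(\ul y)\det(m_{ij})=0\,.
\end{equation}
When all the columns are equal, this is \cite[Proposition~2.2]{CIPW}.
\end{chunk}

\begin{proposition}
\label{prop:chain}
Let $y_1,\dots,y_n\in\fm$ and $0\le t\le n$. Let $M_1,\dots,M_n$ be modules with minimal free covers $F_j$, and let $N\ne0$. For each $j$, suppose given
\[
\rho_j=\sum_{i=1}^ny_iv_{ij}\in\Omega M_j\quad\text{with }v_{ij}\in F_j\,,
\]
and let $m_{ij}$ be the image of $v_{ij}$ in $M_j$. Set
\[
P_j=\Omega M_1\otimes\dots\otimes\Omega M_j\otimes M_{j+1}\otimes\dots\otimes M_n\otimes N\,,
\]
and let $Y_j$ be the product obtained from $P_j$ by omitting the $j$th factor. Assume:
\begin{enumerate}[\quad\rm(a)]
\item $\rho_j\notin\fm\,\Omega M_j$ for $1\le j\le t$;
\item $\det(m_{ij})_{i,j>t}\notin\fm(M_{t+1}\otimes\dots\otimes M_n)$, if $t<n$;
\item $\Tor_1(M_j,Y_j)=0$ for $1\le j\le t$.
\end{enumerate}
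Then $P_0$ contains a nonzero element annihilated by $(\ul y)$.
\end{proposition}

\begin{proof}
Choose $u\in N\setminus\fm N$. With $E$ and $z_j$ as in \ref{koszul}, and with $\rho_j$ and $u$ placed in Koszul degree zero, consider the cycles
\[
\xi_j=\rho_1\cdots\rho_j\,z_{j+1}\cdots z_n\,u\in E_{n-j}\otimes P_j\qquad(0\le j\le t)\,.
\]
For $1\le j\le t$, condition (c) gives an exact sequence
\[
0\lra P_j\lra F_j\otimes Y_j\lra P_{j-1}\lra0\,.
\]
Lift $\xi_{j-1}$ to $E\otimes F_j\otimes Y_j$ by replacing $z_j$ with $\sum_ie_i\otimes v_{ij}$. The boundary of this last element is $\rho_j$, and all the other factors are cycles. Hence the connecting homomorphism
\[
\hh_{n-j+1}(E\otimes P_{j-1})\lra\hh_{n-j}(E\otimes P_j)
\]
takes $[\xi_{j-1}]$ to $[\xi_j]$.

The coefficient of $e_{t+1}\wedge\dots\wedge e_n$ in $\xi_t$ is
\[
\rho_1\otimes\dots\otimes\rho_t\otimes\det(m_{ij})_{i,j>t}\otimes u\,,
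\]
where the determinant is omitted if $t=n$. By (a) and (b), its image in $P_t/\fm P_t$ is a tensor product of nonzero vectors, so it is nonzero. The coefficients of a boundary all lie in $\fm P_t$. Therefore $[\xi_t]\ne0$, and hence $\xi_0\ne0$. Thus $\det(m_{ij})\otimes u$ is a nonzero element of $P_0$, and \eqref{eq:kill} shows that $(\ul y)$ annihilates it.
\end{proof}

\begin{remark}
\label{rem:tor}
A module is \emph{generically free} if it is free at each prime in $\Ass R$. If $M_j$ is generically free, then $\Tor_1(M_j,Y_j)$ is a torsion submodule of $P_j$. So (c) holds whenever $M_1,\dots,M_t$ are generically free and $P_1,\dots,P_t$ are torsion-free.
\end{remark}

The next lemma supplies relations satisfying (b).

\begin{lemma}
\label{lem:choice}
Let $L\subseteq\Omega M$ be a submodule, let $y_1,\dots,y_t\in\fm$, and let $s$ be the minimal number of generators of the image of $c(L)$ in $R/(y_1,\dots,y_t)$. There exist $y_{t+1},\dots,y_{t+s}\in c(L)$ with $c(L)\subseteq(y_1,\dots,y_{t+s})$ and with the following property. For each $j$ with $t<j\le t+s$ there are a coordinate function $\lambda_j$ and an element
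\[
\rho_j=\sum_{i=1}^{t+s}y_iv_{ij}\in L\,,\quad\text{where }v_{ij}\in F\text{ and }\lambda_j(v_{ij})=\delta_{ij}\,.
\]
\end{lemma}

\begin{proof}
Over a local ring every generating set contains a minimal one. We may therefore choose the $y_j$, for $j>t$, of the form $\lambda_j(\rho_j)$ with $\rho_j\in L$. Write each coordinate of $\rho_j$ as a linear combination of $y_1,\dots,y_{t+s}$, using the expression $1\cdot y_j$ for the coordinate $\lambda_j$. Let $v_{ij}$ be the vector of coefficients of $y_i$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $M$ be a non-free module, $L$ a submodule of $\Omega M$, and $\ul x=x_1,\dots,x_t$ a sequence in $\fm$ such that $c(L)+(\ul x)$ contains a non-zerodivisor. If $t\ge1$, assume that $M$ is generically free and $L\not\subseteq\fm\,\Omega M$. Let $s$ be the minimal number of generators of the image of $c(L)$ in $R/(\ul x)$. Then
\[
M^{\otimes n}\otimes(M\oplus\Omega M)^{\otimes t}\otimes N
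\]
has torsion for each $n\ge s$ and each nonzero module $N$.
\end{theorem}

\begin{proof}
Since $M^{\otimes(n-s)}\otimes N\ne0$, we may assume $n=s$. Put $y_i=x_i$ for $i\le t$. For $t<j\le t+s$, take $y_j$ and $\rho_j$ from Lemma~\ref{lem:choice}. For $j\le t$, choose $\rho_j\in L\setminus\fm\,\Omega M$; its coordinates lie in $(\ul y)$, so it has the form $\sum_iy_iv_{ij}$.

We apply Proposition~\ref{prop:chain} with $t+s$ copies of $M$. Condition (a) holds by construction. Condition (b) holds because, by \eqref{eq:det}, the determinant in question maps to $1\in R/I(M)$. The modules $P_0,\dots,P_t$ are direct summands of the module in the statement. If that module were torsion-free, then (c) would hold by Remark~\ref{rem:tor}, and $P_0$ would contain a nonzero element annihilated by $(\ul y)$. This is impossible, since $(\ul y)=c(L)+(\ul x)$ contains a non-zerodivisor.
\end{proof}

Take $t=0$, and let $L$ be generated by one relation whose coefficients generate an ideal containing a non-zerodivisor. Then $s$ is at most the number of terms in the relation, and one recovers \cite[Theorem~2.10]{CIPW}. To get bounds independent of $M$ we take $L=\Omega M$ and use two standard facts.

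\begin{chunk}
\label{generators}
\textbf{Ideals in dimension one.}
Let $A$ be a local ring, and let $y$ be a non-unit with $\ell(A/yA)$ finite. The function $X\mapsto\ell(X/yX)-\ell(0:_Xy)$ on finitely generated $A$-modules is additive and non-negative. For each ideal $J$ it follows that
\[
\nu(J)\le\ell(J/yJ)\le\ell(A/yA)-\ell(0:_Ay)+\ell(0:_Jy)\le\ell(A/yA)\,.
\]
If $A$ is Cohen--Macaulay of dimension one, we may enlarge the residue field and take $y$ to be a reduction of the maximal ideal. Then $\nu(J)$ is at most the multiplicity of $A$.
\end{chunk}

\begin{chunk}
\label{rank}
\textbf{Modules with a rank.}
Suppose $M$ has a rank $r$, that is, $M_\fp\cong R_\fp^r$ for each $\fp\in\Ass R$. If $M$ is not free, then $I(M)$ contains a non-zerodivisor; cf.\ \cite[\S2]{CIPW}. Indeed, if $I(M)\subseteq\fp\in\Ass R$, then $\nu(M)=\nu(M_\fp)=r$. This makes $\Omega M$ a torsion submodule of $F$, so $\Omega M=0$.
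\end{chunk}

\begin{corollary}
\label{cor:mult}
Assume $d=\dim R\ge1$. Let $\mu$ be the colength of an ideal generated by a system of parameters; if $R$ is Cohen--Macaulay, $\mu$ may instead be its multiplicity. For each non-free module $M$ having a rank and each $N\ne0$, the module
\[
M^{\otimes n}\otimes(M\oplus\Omega M)^{\otimes(d-1)}\otimes N
\]
has torsion for all $n\ge\mu$.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_d$ be the system of parameters. By \ref{generators}, every ideal of $R/(x_1,\dots,x_{d-1})$ is generated by $\mu$ elements. In view of \ref{rank}, Theorem~\ref{thm:main} applies with $L=\Omega M$ and $t=d-1$.

In the Cohen--Macaulay case, pass to $R'=R[Z]_{\fm[Z]}$. For an $R$-module $X$, the associated primes of $X\otimes R'$ are the extensions of those of $X$, so torsion-freeness is unaffected. The residue field of $R'$ is infinite, so its maximal ideal has a reduction generated by a system of parameters. The colength of this reduction is the multiplicity.
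\end{proof}

\begin{corollary}
\label{cor:edim}
Assume $R$ has positive depth, and let $M_1,\dots,M_n$ be non-free, generically free modules. If $n\ge\edim R$, then
\[
(M_1\oplus\Omega M_1)\otimes\dots\otimes(M_n\oplus\Omega M_n)\otimes N
\]
has torsion for each $N\ne0$.
\end{corollary}

\begin{proof}
Let $y_1,\dots,y_n$ generate $\fm$, and choose $\rho_j\in\Omega M_j\setminus\fm\,\Omega M_j$. If the module were torsion-free, then Proposition~\ref{prop:chain} with $t=n$, together with Remark~\ref{rem:tor}, would give its summand $P_0$ a nonzero socle. A nonzero socle is torsion, since $R$ has positive depth.
\end{proof}

The closest result of this kind that we know is due to Altmann and Sather-Wagstaff \cite{AS}, following Gerko \cite{Ge}. They bound the length of a sequence of non-free, strongly Tor-independent modules by the embedding codepth. Their hypothesis concerns $\Tor_i$ for all $i\ge1$, whereas Proposition~\ref{prop:chain} uses finitely many modules $\Tor_1$.

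\subsection*{Powers of a single module}
When $t=1$, a different argument avoids the syzygy factor. The cycle in part (2) below was suggested by the non-vanishing theorem of Green and Lazarsfeld \cite[Appendix]{Gr}. Part (1) extends to all modules the splitting found in \cite[Theorem~2.8]{CIPW} for the cokernel of a regular sequence.

\begin{theorem}
\label{thm:pure}
Let $M$ be a non-free module, and put $I=I(M)$.
\begin{enumerate}[\quad\rm(1)]
\item $R/I$ is a direct summand of $M^{\otimes n}$ for each $n\ge\nu(I)$.
\item If $x\in\fm$ and $s=\nu\bigl((I+xR)/xR\bigr)$, then $\Hom_R(R/I,M^{\otimes n})\ne0$ for each $n\ge s+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a basis element of $F$, with image $m\in M$ and coordinate function $\lambda$. Then $\ov\lambda(m)=1$.

(1) Apply Lemma~\ref{lem:choice} with $L=\Omega M$ and $t=0$, and let $\tau\in M^{\otimes\nu(I)}$ be the resulting determinant. The element $\tau\otimes m\otimes\dots\otimes m$ of $M^{\otimes n}$ is annihilated by $I$, by \eqref{eq:kill}. By \eqref{eq:det}, there is a homomorphism $M^{\otimes n}\to R/I$ taking it to $1$. Hence it generates a direct summand isomorphic to $R/I$.

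(2) Suppose that $\Hom_R(R/I,M^{\otimes n})=0$ for some $n\ge s+1$. Apply Lemma~\ref{lem:choice} with $L=\Omega M$, $t=1$ and $y_1=x$, to get $y_j$, $\rho_j$ and $\lambda_j$ for $2\le j\le s+1$. Let $\rho_1$ be any element of $\Omega M$, and let $\lambda_1$ be any coordinate function. Write $\rho_1=\sum_iy_iv_{i1}$, and let $\tau\in M^{\otimes(s+1)}$ be the resulting determinant.

By \eqref{eq:kill}, $I$ annihilates $\tau$, so $\tau\otimes m\otimes\dots\otimes m=0$ in $M^{\otimes n}$. For $j\ge2$, the $j$th column of the matrix $(\lambda_j(v_{ij}))$ is the $j$th standard basis vector. The determinant of this matrix is therefore $\lambda_1(v_{11})$, and \eqref{eq:det} shows that $\lambda_1(v_{11})\in I$. Thus
\[
\lambda_1(\rho_1)=x\lambda_1(v_{11})+\sum_{i\ge2}y_i\lambda_1(v_{i1})\in xI+(y_2,\dots,y_{s+1})\,.
\]
The elements $\lambda_1(\rho_1)$ generate $I$, so $I=(y_2,\dots,y_{s+1})$ by Nakayama's lemma. Now (1) shows that $R/I$ is a summand of $M^{\otimes n}$, a contradiction.
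\end{proof}

\begin{corollary}
\label{cor:dim2}
With $d$ and $\mu$ as in Corollary~\ref{cor:mult}, assume $d\le2$. Then $M^{\otimes n}$ has torsion for each non-free module $M$ having a rank and each $n\ge d+\mu-1$.
\end{corollary}

\begin{proof}
For $d=1$ this is Corollary~\ref{cor:mult}. For $d=2$, repeat its proof, using Theorem~\ref{thm:pure}(2) with $x=x_1$ in place of Theorem~\ref{thm:main}.
\end{proof}

We turn to sharpness. Non-free modules with torsion-free squares over one-dimensional domains go back to Huneke and Wiegand \cite[4.7]{HW}. The following family gives higher powers.

\begin{example}
\label{ex:curve}
Let $K=k(\alpha)$ be a field extension of degree $e$, let $K_i$ be the $k$-span of $1,\alpha,\dots,\alpha^{i-1}$, and fix $1\le n<e$. Let $R=\prod_jR_jt^j$ be a subring of $K[[t]]$ containing $k[[t]]$, with $R_0=k$. Assume that for some $h\ge1$ one has $R_j\subseteq K_{e-n}$ for $j<h$ and $R_j=K$ for $j\ge h$. Then $R$ is a one-dimensional local domain of multiplicity $e$. Put
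\[
\rho=(1,\alpha,\dots,\alpha^{e-1})\quad\text{and}\quad M=R^e/t^hK[[t]]\rho\,.
\]
This module has rank $e-1$ and needs $e$ generators, so it is not free. We claim that $M^{\otimes n}$ is torsion-free.

Define $\varphi\colon K^e\to K^{e-1}$ by $(c_i)\mapsto(c_{i+1}-\alpha c_i)$. Its kernel is $K\rho$. The coordinates of a nonzero element of $K\rho$ span $K$ over $k$, so $\varphi$ is injective on vectors with entries in $K_{e-1}$. Also, $\varphi$ takes vectors with entries in $K_i$ to vectors with entries in $K_{i+1}$. Applying $\varphi$ to one factor at a time, we find that its $n$th tensor power $\Phi$ over $K$ is injective on tensors with entries in $K_{e-n}$. The kernel of the induced map
\[
(R^e)^{\otimes n}\lra K[[t]]^{(e-1)^n}
\]
is therefore $t^hK[[t]]\otimes_K\ker\Phi$. Since $\ker\Phi$ is spanned by the tensors having $\rho$ as a factor, this kernel is exactly the module of relations of $M^{\otimes n}$. The claim follows.

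For $R=k+tK[[t]]$ one can take $h=1$ and $n=e-1$. So the multiplicity in Corollaries~\ref{cor:mult} and \ref{cor:dim2} cannot be lowered when $d=1$.

For $n\ge2$ and $e=n^2+1$, the ring $R=k[[t,\alpha t,\alpha^{n-1}t,\alpha^nt]]$ satisfies the hypotheses with $h=n$. Indeed, $R_j$ is spanned by the $\alpha^{a(n-1)+b}$ with $0\le a,b\le j$. Here $\edim R\le4$ and $n$ is arbitrary, so the syzygies cannot be omitted from Corollary~\ref{cor:edim}.
\end{example}

\begin{example}
\label{ex:edim}
Fix $d\ge1$ and $0\le c\le d$, and consider
\[
R=k[[t_1^2,t_1^3,\dots,t_c^2,t_c^3,t_{c+1},\dots,t_d]]\subseteq S=k[[t_1,\dots,t_d]]\,.
\]
This is a Cohen--Macaulay domain of embedding dimension $d+c$. For $j\le c$, let $M_j=R\otimes_{A_j}k[[t_j]]$, where $A_j=k[[t_j^2,t_j^3]]$. Then $\Omega M_j\cong M_j$, and $M_1\otimes\dots\otimes M_c\cong S$. For $c<j\le c+d-1$, let $M_j$ be the cokernel $M$ of the map $R\to R^d$ given by a system of parameters. Then $\Omega M_j\cong R$.

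The product of the $d+c-1$ modules $M_j\oplus\Omega M_j$ is a direct sum of modules $S\otimes M^{\otimes i}$ with $i\le d-1$. These are torsion-free, by \cite[Theorem~2.8]{CIPW} applied over $S$. Thus the bound in Corollary~\ref{cor:edim} is exact for all of these rings.
\end{example}

\section{Higher syzygies}
\label{sec:syzygies}

Theorem~\ref{thm:pure} gives a uniform exponent for all modules $M$ such that $I(M)$ contains a fixed ideal of dimension at most two. In this section we produce such an ideal from the singular locus. The Tor modules in Proposition~\ref{prop:chain} need not vanish, but for high syzygies they have a common annihilator, and this turns out to suffice. Vasconcelos \cite[\S3]{Va} used such annihilators to bound the length of torsion in dimension one.

\begin{chunk}
\label{ca}
\textbf{Annihilators of Tor.}
Put $d=\dim R$. Let $\fc$ be the ideal of elements that annihilate $\Ext_R^{d+1}(X,Y)$ for all finitely generated $X$ and $Y$. Multiplication by an element of $\fc$ on $\Omega^dX$ factors through a free module. Hence $\fc$ annihilates $\Tor_i(X,B)$ for all $i>d$ and every module $B$, finitely generated or not.

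A module $Y$ is a \emph{$p$th syzygy} if there is an exact sequence $0\to Y\to F_{p-1}\to\dots\to F_0$ with each $F_i$ finitely generated and free. Over a domain, torsion-free modules are first syzygies and reflexive modules are second syzygies. If $Y$ is a $p$th syzygy and $Y'$ is a $p'$th syzygy, then dimension shifting gives
\begin{equation}
\label{eq:ann}
\fc\Tor_i(Y,Y')=0\quad\text{for }i\ge1\text{ with }i+p+p'>d\,.
\end{equation}
For $p'=0$ this holds with $Y'$ an arbitrary module.
\end{chunk}

We need two known results. The first is \cite[Corollary~2.6]{Ki}, which builds on work of Iyengar and Takahashi and of Dey, Lank, and Takahashi. The second is a case of \cite[Theorem~4.13]{Hu}; a bar denotes integral closure.

\begin{theorem}[Kimura, 2024]
\label{thm:kimura}
If $R$ is an excellent local ring, then $V(\fc)=\Sing R$.
\end{theorem}

\begin{theorem}[Huneke, 1992]
\label{thm:huneke}
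If $R$ is a reduced excellent local ring, then there is an integer $\kappa\ge0$ such that $\ov{J^n}\subseteq J^{n-\kappa}$ for all ideals $J$ and all $n\ge\kappa$.
\end{theorem}

\begin{lemma}
\label{lem:integral}
Let $R$ be a domain, $M$ a non-free module, and $X$ a module of positive rank. Put $X_j=M^{\otimes j}\otimes X$, and fix $l\ge1$. Suppose $a\in R$ annihilates
\begin{enumerate}[\quad\rm(a)]
\item $\Tor_i(M,X_j)$ for all $i\ge1$ and $0\le j<l$; and
\item $\Tor_l(X_l,B)$ for every module $B$, finitely generated or not.
\end{enumerate}
Then $a^m\in\ov{I(M)}$, where $m=1+\binom{l+1}{2}$.
\end{lemma}

\begin{proof}
By the valuative criterion \cite[\S6.8]{HS}, it is enough to prove $a^m\in I(M)W$ for each discrete valuation ring $W$ between $R$ and its field of fractions. Write $I(M)W=wW$, where $w\ne0$, and put $B=W/wW$. We may assume $B\ne0$.

The $W$-module $M\otimes W$ has a presentation matrix whose entries generate $wW$. By the Smith normal form, $B$ is a direct summand of $M\otimes W$. A complex over $W$ is isomorphic in the derived category to its homology, so $B$ is also a summand of $M\lotimes_RW$.

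Fix $j<l$, and let $C$ be the complex of $B$-modules obtained by tensoring a free resolution of $X_j$ with $B$. Then
\[
M\lotimes_RX_j\lotimes_RB\simeq(M\lotimes_RW)\lotimes_WC
\]
has $B\lotimes_WC$ as a direct summand. This summand is the cone of multiplication by $w$ on $C$. As $wC=0$, it is $C\oplus C[1]$. Therefore $\Tor_j(X_j,B)$ is a summand of $\hh_{j+1}(M\lotimes_RX_j\lotimes_RB)$.

Now consider the spectral sequence
\[
\Tor_p(\Tor_q(M,X_j),B)\Longrightarrow\hh_{p+q}(M\lotimes_RX_j\lotimes_RB)\,.
\]
In total degree $j+1$, the term with $q=0$ is $\Tor_{j+1}(X_{j+1},B)$. The other $j+1$ terms are annihilated by $a$, by (a). Consequently, if $a^r$ annihilates $\Tor_{j+1}(X_{j+1},B)$, then $a^{r+j+1}$ annihilates $\Tor_j(X_j,B)$.

Starting from (b) and descending to $j=0$, we conclude that $a^m$ annihilates $X\otimes B$. Since $X$ has positive rank, $W$ is a summand of $X\otimes W$, and so $B$ is a summand of $X\otimes B$. Thus $a^m\in wW$.
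\end{proof}

\begin{theorem}
\label{thm:syzygy}
Let $R$ be an excellent local domain of dimension $d\ge2$ with $\dim\Sing R\le2$. There is an integer $b\ge d$, depending only on $R$, such that $M^{\otimes n}$ has torsion for all $n\ge b$ whenever $M$ is non-free and satisfies one of the following conditions:
\begin{enumerate}[\quad\rm(1)]
\item $M$ is a $d$th syzygy;
\item for some $p$ with $1\le p<d$, the module $M$ is a $(d-p)$th syzygy and $M,M^{\otimes2},\dots,M^{\otimes d}$ are $p$th syzygies.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $I=I(M)$ and $m=1+\binom{d+1}{2}$, and let $a_1,\dots,a_g$ generate $\fc$. By \eqref{eq:ann}, each $a_i$ satisfies the hypotheses of Lemma~\ref{lem:integral} with $X=R$; take $l=1$ in case (1) and $l=d$ in case (2). In both cases $a_i^m\in\ov I$. With $\kappa$ as in Theorem~\ref{thm:huneke}, we get $a_i^{m(\kappa+1)}\in\ov{I^{\kappa+1}}\subseteq I$. Thus $I$ contains
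\[
\fa=\bigl(a_1^{m(\kappa+1)},\dots,a_g^{m(\kappa+1)}\bigr)\,,
\]
an ideal that does not depend on $M$.

If $\fa=R$, there is no such module $M$. Otherwise $\dim R/\fa\le2$ by Theorem~\ref{thm:kimura}, so we can fix $x,y\in\fm$ such that $R/(\fa,x,y)$ has finite length, say $\mu$. By \ref{generators}, the image of $I$ in $R/(\fa,x)$ is generated by $\mu$ elements. Hence its image in $R/xR$ is generated by $g+\mu$ elements. Since $I\neq0$, Theorem~\ref{thm:pure}(2) shows that $b=\max\{d,\,g+\mu+1\}$ works.
\end{proof}

\begin{corollary}
\label{cor:syzygy}
Let $R$ and $b$ be as in Theorem~\ref{thm:syzygy}.
\begin{enumerate}[\quad\rm(1)]
\item If $M$ is a non-free $(d-1)$st syzygy, then $(M\oplus R)^{\otimes n}$ has torsion for each $n\ge b$.
\item If $M^{\otimes n}$ is a $\lceil d/2\rceil$th syzygy for $1\le n\le b$, then $M$ is free.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $M^{\otimes j}$ is a summand of $(M\oplus R)^{\otimes n}$ for each $j\le n$, and apply Theorem~\ref{thm:syzygy}(2) with $p=1$. For (2), apply it with $p=\lceil d/2\rceil$.
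\end{proof}

The condition on $\Sing R$ is automatic when $d=3$, and also when $d=4$ and $R$ is normal. Over any three-dimensional excellent local domain, then, a reflexive module $M$ is free as soon as $M^{\otimes2}$, $M^{\otimes3}$ and $M^{\otimes b}$ are torsion-free. Over a four-dimensional excellent normal local domain, a module is free as soon as its first $b$ tensor powers are reflexive.

For three-dimensional isolated singularities, no assumption on the lower powers is needed. This answers \cite[Question~2.12]{CIPW}, exactly as posed, for the reflexive modules over these rings.

\begin{theorem}
\label{thm:dim3}
Let $R$ be a three-dimensional excellent normal local domain with $\Sing R\subseteq\{\fm\}$. There is an integer $b$ such that $M^{\otimes n}$ has torsion for each non-free reflexive module $M$ and each $n\ge b$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kimura} there is an integer $q\ge1$ with $\fm^q\subseteq\fc$. Set $h=28q+1$ and $I=I(M)$. We treat the cases $I\subseteq\fm^h$ and $I\not\subseteq\fm^h$ separately.

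\medskip

Assume $I\subseteq\fm^h$. We show that $M^{\otimes n}$ has torsion for every $n\ge3$. Let $T_j$ be the torsion submodule of $M^{\otimes j}$, and suppose $T_n=0$. Since $M$ is a second syzygy, \eqref{eq:ann} gives
\begin{equation}
\label{eq:tf}
\fm^q\Tor_i(M,M^{\otimes j}/T_j)=0\quad\text{for all }i\ge1\text{ and }j\ge0\,.
\end{equation}
In particular, $\fm^q$ annihilates the kernel of the natural map $M\otimes T_j\to T_{j+1}$.

Suppose $\fm^rT_{j+1}=0$, with $r+q<h$. Then $\fm^{r+q}$ annihilates $M\otimes T_j$, and hence also its quotient $T_j/IT_j$. So $\fm^{r+q}T_j\subseteq\fm^hT_j$, and Nakayama's lemma gives $\fm^{r+q}T_j=0$. Starting from $T_n=0$, we find that $\fm^{3q}$ annihilates $T_{n-1}$, $T_{n-2}$ and $T_{n-3}$. Together with \eqref{eq:tf}, this yields
\[
\fm^{4q}\Tor_i(M,M^{\otimes j})=0\quad\text{for }i\ge1\text{ and }n-3\le j<n\,.
\]
Moreover $\fm^q\Tor_3(M^{\otimes n},B)=0$ for every $B$, by \eqref{eq:ann}.

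Lemma~\ref{lem:integral}, with $l=3$ and $X=M^{\otimes(n-3)}$, now shows that $z^{28q}\in\ov I\subseteq\ov{\fm^h}$ for every $z\in\fm$. Choose a discrete valuation centered at $\fm$, and an element $z\in\fm$ of least value. Comparing values gives $28q\ge h$, a contradiction.

\medskip

Now assume $I\not\subseteq\fm^h$. The completion $\wh R$ is a domain, because $R$ is excellent and normal. By Cohen's theorem it is finite over a regular local subring $S$ of dimension three; put $\gamma=\nu_S(\wh R)$. Extend the order valuation $v$ of $S$ to a real valuation on an algebraic closure $\Lambda$ of the field of fractions of $S$.

There are finitely many $S$-algebra embeddings $\sigma\colon\wh R\to\Lambda$. For each of them, the ideals $\{f\in\wh R\mid v(\sigma f)\ge i\}$ form a descending chain with zero intersection. By Chevalley's lemma they lie in $\fm^h\wh R$ for $i\gg0$. Thus $v(\sigma f)$ is bounded as $f$ ranges over $\wh R\setminus\fm^h\wh R$. The norm of $f$ is the product of the $\sigma f$, raised to the inseparable degree. So there is an integer $C\ge1$, depending only on $R$, such that the norm of every such $f$ has order at most $C$ in $S$.

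Choose $f\in I\setminus\fm^h$, and let $g$ be its norm. Then $g\in S\cap I\wh R$, and $1\le v(g)\le C$. Let $u_1,u_2,u_3$ be a regular system of parameters of $S$, and set
\[
x=u_1^{C+1}+u_2^Cu_3\,.
\]
The initial form of $x$ is irreducible of degree $C+1$, so it is coprime to that of $g$. Hence $A=S/(g,x)$ is a one-dimensional Cohen--Macaulay ring of multiplicity $(C+1)v(g)\le C(C+1)$. By \ref{generators}, each submodule of $A^\gamma$ is generated by $\gamma C(C+1)$ elements. The same is then true of each ideal of $\wh R/(g,x)$.

It follows that the image of $I\wh R$ in $\wh R/x\wh R$ is generated by $1+\gamma C(C+1)$ elements. Theorem~\ref{thm:pure}(2), applied over $\wh R$, gives $\Hom_R(R/I,M^{\otimes n})\otimes\wh R\ne0$ for $n\ge2+\gamma C(C+1)$. So $b=2+\gamma C(C+1)$ works in both cases.
\end{proof}

These results stop short of the following.

\begin{question}
Let $R$ be a Cohen--Macaulay local domain of dimension $d\ge3$ and multiplicity $e$. Can the summands $\Omega M$ be deleted from Corollary~\ref{cor:mult}? Can they be deleted at the cost of a larger exponent, still depending only on $R$?
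\end{question}

With $N=R$, these are the questions of \cite{Va} and \cite{CIPW}. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mult} locate the possible obstruction. If $M$ is not free and $M^{\otimes n}$ is torsion-free for some $n\ge d+e-1$, then
\[
\Tor_1\bigl(M,(\Omega M)^{\otimes(j-1)}\otimes M^{\otimes(n-j)}\bigr)\ne0\quad\text{for some }j\text{ with }1\le j\le d-1\,.
\]

\end{document}
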